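\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\cL{{\cal L}}
\def\cE{{\cal E}}
\def\cM{{\cal M}}
\def\re{\operatorname{Re}}
\def\sgn{\operatorname{sgn}}
\def\ap{{\rm ap}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title{Landau damping in the Kuramoto model: arbitrary coupling functions and the sharp regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the incoherent state of the Kuramoto model in the continuum limit, for an arbitrary smooth coupling function and a H\"older continuous frequency density. Under the linear stability criterion, we prove nonlinear Landau damping for all perturbations that are small in a H\"older norm, of any positive exponent, with respect to the frequency. If the initial density has regularity of order $r>0$, the order parameters decay like $t^{-r}$, and no smallness is needed at that order. In the Sobolev scale $W^{r,p}$, this gives asymptotic stability whenever $rp>1$. The threshold is sharp: we construct a coupling with two harmonics for which a linearly stable incoherent state is nonlinearly unstable in every $W^{r,p}$ with $rp<1$.
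\end{abstract}

{\small
\noindent
2020 \textit{Mathematics Subject Classification:} 35B40, 35B35, 35Q92, 45D05, 34C15

\noindent
\textit{Keywords:} Kuramoto--Daido model, Landau damping, Volterra equation, Young integral, self-similar instability
}

\section{Introduction}
A population of $N$ weakly and globally coupled oscillators is commonly described by its phases $\theta_i\in\T^1=\R/2\pi\Z$, which obey
\[
\frac{d\theta_i}{dt}=\omega_i+\frac1N\sum_{j=1}^N\Gamma(\theta_i-\theta_j),\qquad i\in\{1,\dots,N\}.
\]
The frequencies $\omega_i$ are sampled from a density $g$. Kuramoto's model \cite{K84} corresponds to $\Gamma(\theta)=-K\sin\theta$. General periodic coupling functions $\Gamma$, which are what phase reduction produces, were investigated by Daido \cite{Da96}.

In the limit $N\to\infty$, uniformly spread phases form a stationary state, called incoherent. Below the synchronization threshold this state is only neutrally stable. Nevertheless, Strogatz, Mirollo and Matthews \cite{SMM92} found that the linearized order parameter decays, by the mechanism known in plasmas as Landau damping, at a rate set by the regularity in $\omega$.

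Several nonlinear versions of this statement are available for the sine coupling. Analytic settings are treated in \cite{C15,BCM16}. Fernandez, G\'erard-Varet and Giacomin \cite{FGG16}, adapting the work of Faou and Rousset \cite{FR16} on the Vlasov-HMF model, obtained the rate $t^{-n}$ under the linear stability criterion, for perturbations that are small in a weighted $H^n$ norm with $n\geq4$. They asked whether $C^1$ perturbations are damped as well. Dietert \cite{D16} independently obtained the rate $t^{-b}$ for every $b>1$, with smallness in a Fourier norm controlled by $W^{b,1}$. He also proved that the order parameter is square integrable for large data when $K\|\widehat g\|_{L^1(\R^+)}<2$, using a cancellation specific to the sine coupling. We refer to \cite{DF18} for a review. The local results just quoted all concern order parameters that are integrable in time.

Less is known for other couplings. An extension to finitely many harmonics is indicated in \cite{FGG16}, and linear stability is analyzed in \cite{C09}. We are not aware of a nonlinear damping theorem with infinitely many harmonics. Higher harmonics also change the phenomenology. With two harmonics, Komarov and Pikovsky \cite{KP14} found, by a self-consistency analysis, singular synchronized states of arbitrarily small amplitude inside the domain of linear stability.

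In this paper we determine how much regularity the stability of incoherence requires. We prove Landau damping for every smooth $\Gamma$ and for perturbations that are small in $C^\alpha$, with any $\alpha>0$, and we obtain the rate $t^{-r}$ for every regularity order $r>0$. This contains the main theorem of \cite{FGG16} and answers the question raised there. We then show that stability may fail in all the spaces $W^{r,p}$ with $rp<1$, which are the Sobolev spaces on the other side of the H\"older embedding. For the Vlasov equation, the analogous obstruction is due to Lin and Zeng \cite{LZ11} and is caused by steady waves. Here it is caused by self-similar growth.

As in \cite{SMM92,MV11,FGG16}, our starting point is a Volterra equation. The main difficulty is that the mean field need not be integrable in time. We control the characteristics through oscillatory integrals instead, in the spirit of Young's integral \cite{Y36} and of the work of Christ and Kiselev \cite{CK01} on slowly decaying potentials. The only interactions that do not gain decay are echoes (see \cite{OPAG08} for echoes in oscillator populations). These go from higher to lower harmonics, and the resulting triangular system can be solved without any smallness. For the instability, we pass from an accurate approximate solution to a true one, following the strategy of Grenier \cite{G00}.

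Section 2 fixes the notation and Section 3 states the results. Section 4 estimates the order parameters generated by a prescribed field. Section 5 closes the nonlinear problem by iteration. Section 6 constructs the unstable example.

\section{Continuum limit of the model}
Integrals over $\T^1$ are taken with respect to the normalized measure. We write $u_k=\int_{\T^1}ue^{-ik\theta}d\theta$ for Fourier coefficients, $\widehat u(\xi)=\int_\R ue^{-i\xi\omega}d\omega$ for the Fourier transform in $\omega$, and $\langle x\rangle=\sqrt{1+x^2}$. The function $\Gamma$ is real and belongs to $C^\infty(\T^1)$. Passing to a rotating frame, we may assume that $\Gamma_0=0$.

The population is described by a density $f(t,\theta,\omega)\geq0$ with marginal $\int_{\T^1}f\,d\theta=g(\omega)$. It solves
\begin{equation}
\partial_tf+\partial_\theta\big((\omega+V)f\big)=0,\qquad V(t,\theta)=\sum_{k\neq0}\Gamma_kR_k(t)e^{ik\theta},
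\label{PDE}
\end{equation}
where the order parameters are $R_k(t)=\int_{\T^1\times\R}e^{-ik\theta}f\,d\theta d\omega$. Since $\Gamma$ is Lipschitz, the method of characteristics gives a unique global solution for every initial density $f^0$ (see \cite{L05}). On bounded time intervals, $V$ depends continuously on $f^0\in L^1$. The incoherent state is $f=g$. Without interaction, one would have $R_k(t)=\widehat{f^0_k}(kt)$.

Only regularity in $\omega$ will matter. For $\alpha\in(0,1)$, let
\[
\|f\|_{C^\alpha}=\sup_\omega\|f(\cdot,\omega)\|_{L^1(\T^1)}+\sup_{\omega\neq\omega'}\frac{\|f(\cdot,\omega)-f(\cdot,\omega')\|_{L^1(\T^1)}}{|\omega-\omega'|^\alpha}.
\]
Fix an even function $\chi\in C^\infty(\R;[0,1])$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Let $P_\Lambda$ be the Fourier multiplier in $\omega$ with symbol $\chi(\xi/\Lambda)$, and set
\[
\cE_q(\Lambda)=\|(1-P_\Lambda)f^0\|_{L^q(\R;L^1(\T^1))}.
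\]
We say that $f^0$ has \emph{regularity of order} $r>0$ if
\[
\cE_1(\Lambda)+\cE_2(\Lambda)=O(\Lambda^{-r})\quad\text{as }\Lambda\to+\infty .
\]
This means that $f^0$ lies in the Besov spaces $B^r_{1,\infty}$ and $B^r_{2,\infty}$ with values in $L^1(\T^1)$. It holds, for instance, if $\langle\omega\rangle f^0\in H^r(\T^1\times\R)$, or if $\langle\omega\rangle^2f^0$ is bounded in the H\"older class of order $r$.

\section{Main results}
\subsection{Landau damping}
For $\re\zeta>0$, let
\[
\cL(\zeta)=\int_{\R^+}\widehat g(\xi)e^{-\zeta\xi}d\xi=\int_\R\frac{g(\omega)}{\zeta+i\omega}d\omega .
\]
When $g$ is H\"older continuous, $\cL$ extends continuously to $\re\zeta\geq0$ (Lemma \ref{VOLT}). The linear stability criterion reads
\begin{equation}
1+i\Gamma_k\cL(\zeta)\neq0,\qquad\forall k\geq1,\ \re\zeta\geq0 .
\label{STAB}
\end{equation}
For the sine coupling, $\Gamma_1=iK/2$, and \eqref{STAB} is the criterion of \cite{FGG16,D16}.

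\begin{Thm}
Let $\alpha\in(0,1)$, let $g\in C^\alpha(\R)$ be a probability density, and assume \eqref{STAB}. For every $M,\eta>0$, there exists $\epsilon>0$ with the following property. Let $f^0$ be a density with marginal $g$ such that
\begin{equation}
\|f^0\|_{C^\alpha}\leq M\qquad\text{and}\qquad\sup_{t\geq0}\big|\widehat{f^0_k}(kt)\big|\leq\epsilon\ \text{ for all }k\geq1\text{ with }\Gamma_k\neq0 .
\label{SMALL}
\end{equation}
Then the solution of \eqref{PDE} satisfies the following, for every $k\geq1$.
\begin{itemize}
\item[\rm(i)] We have $|R_k(t)-\widehat{f^0_k}(kt)|\leq k\eta$ for all $t\geq0$, and $R_k(t)\to0$ as $t\to+\infty$.
\item[\rm(ii)] For every $r>0$ such that $f^0$ has regularity of order $r$,
\[
R_k(t)=O(t^{-r})\qquad\text{and}\qquad\int_t^{+\infty}|\Gamma_kR_k(s)|^2ds=O(t^{-2r}).
\]
\end{itemize}
\label{MAIN}
\end{Thm}
The proof occupies Sections 4 and 5. We first make a few comments.
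\begin{itemize}
\item Condition \eqref{SMALL} holds, with $M=\|g\|_{C^\alpha}+1$, as soon as $\|f^0-g\|_{C^\alpha}$ is small. Indeed,
\[
|\widehat{f^0_k}|\leq\|f^0-g\|_{L^1}\leq\int_\R\min\{\|f^0-g\|_{C^\alpha},2g(\omega)\}d\omega ,
\]
and the last integral is small by dominated convergence. In particular, small $C^1$ perturbations are damped. Condition \eqref{SMALL} also allows large perturbations: for the sine coupling, only the first harmonic has to be small.
\item With $\Gamma=-K\sin$ and $r=n\geq4$, we recover \cite[Theorem 3.1]{FGG16}, without the assumption that $\xi^n\widehat g(\xi)$ is integrable. Compared with \cite[Theorem 5]{D16}, the coupling is arbitrary and the non-integrable rates $r\leq1$ are reached. The one-sided Fourier norms of \cite{D16} do, however, admit some singular data that we do not consider.
\item The number $\epsilon$ does not depend on $r$. Thus Schwartz data satisfying \eqref{SMALL} give faster than polynomial decay, however large their higher derivatives are.
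\item The exponent in (ii) is that of free transport and cannot be increased. To see this, take $\Gamma=0$ and $f^0=g+\phi(\omega)\sum_{j\geq0}2^{-jr}\cos(\theta+2^j\omega)$, where $\phi$ is a small bump function and $r\geq\alpha$.
\end{itemize}
The proof also describes the limit of the solution.
\begin{Cor}
Under the assumptions of Theorem \ref{MAIN}, with $\epsilon$ small enough, the function $f(t,\theta+t\omega,\omega)$ converges in $L^1(\T^1\times\R)$ as $t\to+\infty$.
\label{SCAT}
\end{Cor}

\subsection{Optimality of the regularity assumption}
If $rp>1$, the norm of $W^{r,p}(\T^1\times\R)$ controls $\|\cdot\|_{C^\alpha}$ for small $\alpha>0$. Hence, by Theorem \ref{MAIN}, a H\"older density satisfying \eqref{STAB} is stable in $W^{r,p}$: small perturbations produce order parameters that remain small and tend to zero. This fails on the other side of the line $rp=1$.

\begin{Thm}
There exist a trigonometric polynomial $\Gamma$ of degree $2$ and a smooth positive probability density $g\in W^{1,\infty}(\R)$ satisfying \eqref{STAB}, a number $\eta_0>0$, and smooth positive densities $f^{0,n}$ with marginal $g$, such that
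\[
\lim_{n\to\infty}\|f^{0,n}-g\|_{W^{r,p}(\T^1\times\R)}=0\qquad\text{for all }1\leq p<\infty,\ 0\leq r<\frac1p,
\]
while the solution issued from $f^{0,n}$ satisfies $\sup_{t\geq0}|R_1(t)|\geq\eta_0$ for every $n$.
\label{UNST}
\end{Thm}
The proof is given in Section 6. The threshold has a simple origin. If $g$ is replaced by a constant, the equation is invariant under $(t,\omega,V)\mapsto(t/\lambda,\lambda\omega,\lambda V)$, and this scaling preserves the homogeneous $W^{r,p}$ norm in $\omega$ exactly when $rp=1$.

Let us state what is not settled here. We do not treat the borderline $rp=1$, nor perturbations that are only small in $L^\infty$. Theorem \ref{UNST} is a statement of Lyapunov instability, and we do not know whether its solutions are eventually damped after their excursion. Finally, the example needs two harmonics, so it makes no claim about the pure sine coupling.

\section{Dynamics of the order parameters}
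In Sections 4 and 5, we assume \eqref{STAB} and $\|f^0\|_{C^\alpha}\leq M$. Interpolating between $\cE_1\leq C$ and $\cE_\infty\leq C\Lambda^{-\alpha}$ gives
\begin{equation}
\cE_q(\Lambda)\leq C\Lambda^{-\alpha/2},\qquad 2\leq q\leq\infty .
\label{TAIL}
\end{equation}
Constants $C$ may depend on $\Gamma,g,\alpha,M$, on the exponents under consideration, and on the implied constant in any assumption of the form $\cE_q(\Lambda)=O(\Lambda^{-\sigma})$. They never depend on Fourier indices or dyadic scales.

\subsection{Volterra equations}
We call \emph{field} any real function $V=\sum_{a\neq0}V_a(t)e^{ia\theta}$ that is continuous from $\R^+$ to $C^\infty(\T^1)$. A field need not be self-consistent. Let $\Theta(t,x,\omega)$ solve $\dot\Theta=\omega+V(t,\Theta)$ with $\Theta(0)=x$, and put
\[
X=\Theta-t\omega,\qquad h_b(t,\omega)=\int_{\T^1}e^{-ibX(t,x,\omega)}f^0(x,\omega)dx .
\]
Then $h_0=g$, $|h_b|\leq g$ and $\partial_th_k=-ik\sum_aV_ae^{iat\omega}h_{k-a}$. The density transported by $V$ has order parameters
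\begin{equation}
R_k[V](t)=\widehat h_k(t,kt)=\widehat{f^0_k}(kt)-ik\sum_{a\neq0}\int_0^tV_a(s)\widehat h_{k-a}(s,kt-as)ds .
\label{DUHAMEL}
\end{equation}
Let $S_k[V]$ be the right hand side with the term $a=k$ omitted. Since $h_0=g$, the field of the solution of \eqref{PDE} satisfies
\begin{equation}
V_k-G_k*V_k=\Gamma_kS_k[V],\qquad G_k(t)=-ik\Gamma_k\widehat g(kt),\quad k\geq1,
\label{VOLTEQ}
\end{equation}
where $*$ is the convolution on $\R^+$.

\subsection{Decay of solutions of the Volterra equations}
Functions on $\R^+$ are extended by zero, and we write $\widetilde u(\nu)=\int u(t)e^{i\nu t}dt$. On $\R^+$, let $\chi_0=\chi$ and $\chi_j(t)=\chi(2^{-j}t)-\chi(2^{1-j}t)$ for $j\geq1$. These functions are supported in $I_0=[0,2]$ and $I_j=[2^{j-1},2^{j+1}]$ respectively. For $2\leq q<\infty$ and $\sigma>0$, define
\[
\|u\|_{q,\sigma}=\sup_{j\geq0}2^{j\sigma}\|\widetilde{\chi_ju}\|_{L^q}.
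\]
This is the norm of $\widetilde u$ in $B^\sigma_{q,\infty}(\R)$. We fix
\[
\delta=\frac\alpha{64},\qquad q_0=\frac1{8\delta},\qquad\beta=16\delta,\qquad\|u\|_*=\|u\|_{2,\beta}+\|u\|_{q_0,\beta}.
\]
Since $\beta>1/q_0$, Bernstein's inequality gives
\begin{equation}
\sum_j\|\widetilde{\chi_ju}\|_{L^\infty}\leq C\|u\|_* .
\label{BERN}
\end{equation}
For $j\geq1$, multiplication by $\chi_j$ acts on transforms as convolution with a kernel of bounded $L^1$ norm. The transform of $t\in\R\mapsto\widehat u(kt)$ is $2\pi k^{-1}u(\nu/k)$. Hence, for $j,k\geq1$ and $1\leq q\leq\infty$,
\begin{equation}
\big\|\big(\chi_j\,\widehat u(k\,\cdot)\big)^\sim\big\|_{L^q}\leq C\|(1-P_\Lambda)u\|_{L^q}\qquad\text{if }\Lambda\leq2^{j-2}.
\label{FREE}
\end{equation}

\begin{Lem}
The function $\cL$ is continuous on $\re\zeta\geq0$ and vanishes at infinity. The solution of $u-G_k*u=S$ satisfies $\|u\|_*\leq C\|S\|_*$. If $\cE_2(\Lambda)=O(\Lambda^{-\sigma})$, it also satisfies $\|u\|_{2,\sigma}\leq C(\|S\|_{2,\sigma}+\|S\|_*)$.
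\label{VOLT}
\end{Lem}
{\sl Proof.} The Laplace transform of $\chi_j\widehat g$ is continuous on the closed half plane and vanishes at infinity. By \eqref{FREE} with $q=\infty$ and the maximum principle, it is $O(2^{-j\alpha})$. Summing over $j$ proves the first claim.

We have $1-\widetilde G_k(\nu)=1+i\Gamma_k\cL(-i\nu/k)$, and $\Gamma_k\to0$. By \eqref{STAB}, this function is bounded and bounded away from zero in the closed upper half plane, uniformly in $k$. If $\|S\|_*<\infty$, then $S\in L^2(\R^+)$. By the Paley--Wiener theorem, $\widetilde S/(1-\widetilde G_k)$ is the transform of an element of $L^2(\R^+)$. That element solves the equation, so it equals $u$.

By \eqref{FREE}, $\|G_k\|_{q,\sigma}\leq C$ whenever $\cE_q(\Lambda)=O(\Lambda^{-\sigma})$. By \eqref{TAIL}, this covers $\sigma=\beta$. We now use two classical estimates in $B=B^\sigma_{q,\infty}(\R)$, $\sigma>0$ \cite[Section 2.8]{BCD11}:
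\[
\|\phi_1\phi_2\|_B\leq C\big(\|\phi_1\|_{L^\infty}\|\phi_2\|_B+\|\phi_1\|_B\|\phi_2\|_{L^\infty}\big),\qquad
\|\Phi(\phi)\|_B\leq C(\Phi,\|\phi\|_{L^\infty})\|\phi\|_B,
\]
where $\Phi$ is smooth and $\Phi(0)=0$. Choose $\Phi$ equal to $z/(1-z)$ on the ranges of the $\widetilde G_k$. Then $\widetilde u=\widetilde S+\Phi(\widetilde G_k)\widetilde S$, and the result follows from \eqref{BERN}. \hfill$\Box$

\subsection{Control of the characteristics}
For a function $Z$ on an interval $I=[t_0,t_0+\ell]$, set
\[
\tn{Z}_I=\sup_I|Z|+\Big(\ell^{2\delta}\int_I\int_I\frac{|Z(t)-Z(s)|^2}{|t-s|^{2+2\delta}}ds\,dt\Big)^{1/2}.
\]
This norm is invariant under affine changes of time, and for $\ell=1$ it is equivalent to the $H^{1/2+\delta}$ norm. It is submultiplicative. If $Z$ is real and $z\in\R$, then $\tn{e^{iaZ}-e^{iaz}}_I\leq|a|\,\tn{Z-z}_I$. The next lemma is a form of Young's estimate.

\begin{Lem}
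Let $u\in L^2(\R)$ and $\tn{Z}_I<\infty$.
\begin{itemize}
\item[\rm(a)] We have $\tn{\int_{t_0}^{\,\cdot}uZ}_I\leq C\ell^{1/q_0}\|\widetilde u\|_{L^{q_0}}\tn{Z}_I$.
\item[\rm(b)] If $u$ is supported in $I$, then $|\int u(s)e^{i\nu s}Z(s)ds|\leq\cM(\nu)\tn{Z}_I$ for all $\nu\in\R$. The function $\cM$ depends only on $u$ and $I$, and $\|\cM\|_{L^q}\leq C\|\widetilde u\|_{L^q}$ for $2\leq q<\infty$.
\end{itemize}
\label{YOUNG}
\end{Lem}
{\sl Proof.} Rescale to $I=[0,1]$ and extend $Z$ to an element of $H^{1/2+\delta}(\R)$ of comparable norm. Since $\delta<1/q_0$, H\"older's inequality gives $\|u\|_{H^{\delta-1/2}}\leq C\|\widetilde u\|_{L^{q_0}}$. Multiplication by $Z$ is bounded on $H^{1/2-\delta}(\R)$, hence on its dual. So $uZ\in H^{\delta-1/2}$, and its primitive lies in $H^{1/2+\delta}(I)$. This proves (a).

For (b), pair $Z$ with $ue^{i\nu\cdot}\in H^{-1/2-\delta}$. In the original variables, this gives the bound with
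\[
\cM(\nu)^2=C\int_\R|\widetilde u(\nu+\xi)|^2\,\ell\langle\ell\xi\rangle^{-1-2\delta}d\xi .
\]
The kernel has $L^1$ norm independent of $\ell$, so the convolution inequality in $L^{q/2}$ concludes. \hfill$\Box$

\medskip
We say that a field is \emph{$\rho$-admissible} if $\|V_a\|_*\leq\rho|a|^{12}|\Gamma_a|$ for all $a$. Let $t_j=\min I_j$.

\begin{Lem}
There exists $\rho_0\in(0,1]$ such that, for $\rho\leq\rho_0$, every $\rho$-admissible field satisfies
\begin{gather*}
\tn{X-X(t_j)}_{I_j}+\tn{\log\partial_xX-\log\partial_xX(t_j)}_{I_j}\leq C\rho\,2^{-8\delta j},\\
\tn{\partial_\omega^nX}_{I_j}\leq C_n2^{nj}\qquad(n\geq1),
\end{gather*}
uniformly in $x,\omega$ and $j$. The constants do not depend on $\rho$ or on the field.
\label{FLOW}
\end{Lem}
{\sl Proof.} On $I_j$, the function $V_a$ coincides with $\sum_{|l-j|\leq1}\chi_lV_a$. Modulation only translates the transform, and $\beta-1/q_0=8\delta$. Lemma \ref{YOUNG}(a) therefore gives, for every $\omega$,
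\begin{equation}
\tn{\textstyle\int_{t_j}^{\,\cdot}V_a(s)e^{ias\omega}Z(s)ds}_{I_j}\leq C2^{-8\delta j}\|V_a\|_*\tn{Z}_{I_j}.
\label{OSC}
\end{equation}
Let $\lambda_j=C\rho\,2^{-8\delta j}\sum_a|a|^{14}|\Gamma_a|$, with $C$ as in \eqref{OSC}, and choose $\rho_0$ so that $\lambda_0\leq1/6$. From $\dot X=\sum_aV_ae^{iat\omega}e^{iaX}$, we get
\[
\tn{X-X(t_j)}_{I_j}\leq\lambda_j\big(1+\tn{X-X(t_j)}_{I_j}\big).
\]
The left hand side is finite because $X$ is $C^1$ in time, so it is at most $2\lambda_j$. In particular $\tn{e^{iaX}}_{I_j}\leq2|a|$ for $a\neq0$. The bound on $\log\partial_xX$ now follows from \eqref{OSC} and $\partial_t\log\partial_xX=\sum_aiaV_ae^{iat\omega}e^{iaX}$.

The functions $Y_n=\partial_\omega^n\Theta$ vanish at $t=0$ and solve
\[
\dot Y_n=1_{\{n=1\}}+\sum_aV_ae^{iat\omega}e^{iaX}\big(iaY_n+Q_{n,a}\big).
\]
Here $Q_{n,a}$ is a combination, with coefficients $O(|a|^n)$, of products $Y_{n_1}\cdots Y_{n_l}$ with $l\geq2$ and $n_1+\dots+n_l=n$. Assume that $\tn{Y_{n'}}_{I_j}\leq C2^{n'j}$ for all $n'<n$ and all $j$. Then \eqref{OSC} gives
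\[
\tn{Y_n}_{I_j}\leq|Y_n(t_j)|+\tfrac13\tn{Y_n}_{I_j}+C_n2^{nj}.
\]
Since $t_j\in I_{j-1}$, we obtain $\tn{Y_n}_{I_j}\leq\frac32\tn{Y_n}_{I_{j-1}}+C_n2^{nj}$. As $\frac32<2^n$, this implies $\tn{Y_n}_{I_j}\leq C_n2^{nj}$. The same bound follows for $\partial^n_\omega X$. \hfill$\Box$

\medskip
From now on, \emph{admissible} means $\rho_0$-admissible. At time $s$, the flow creates almost no frequencies much larger than $s$.

\begin{Lem}
For an admissible field, and for $1\leq q\leq\infty$, $\Lambda>0$ and $N\geq1$,
\[
\|(1-P_\Lambda)h_b(s)\|_{L^q}\leq C\cE_q(\Lambda/8)+C_N\Big(\frac{\langle b\rangle(1+s)}\Lambda\Big)^N .
\]
\label{PROFILE}
\end{Lem}
{\sl Proof.} Let $e=e^{-ibX(s)}$ and $P=P_{\Lambda/8}$. By Lemma \ref{FLOW}, $|\partial_\omega^Ne|\leq C_N(\langle b\rangle(1+s))^N$. Hence $|e-Pe|\leq C_N(\langle b\rangle(1+s)/\Lambda)^N$. Write
\[
ef^0=e\,(f^0-Pf^0)+(e-Pe)\,Pf^0+Pe\,Pf^0 .
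\]
The last term has spectrum in $[-\Lambda/2,\Lambda/2]$, so $1-P_\Lambda$ annihilates it. The first two terms give the stated bound. \hfill$\Box$

\subsection{Estimate of the input term}
The following proposition is the core of the proof. Its last term is the only contribution of $V$ that does not gain decay, and it involves only the harmonics $a>k$.

\begin{Pro}
Let $2\leq q<\infty$ and $0<\sigma'\leq\sigma\leq\sigma'+\delta$. There exist $m,j_1$ and $C$ such that, for every admissible field, every $k\geq1$ and every $T=2^j$ with $j\geq j_1$,
\begin{multline*}
\big\|\widetilde{\chi_jS_k[V]}\big\|_{L^q}\leq Ck^m\Big(\cE_q(T/32)+T^{-\sigma-\delta}\Big(1+\sum_{a\neq0}|a|^m\|V_a\|_{q,\sigma'}\Big)\\
+T^{-\sigma}\sum_{a>k}a^m\|V_a\|_{q,\sigma}\Big).
\end{multline*}
For $\sigma=\beta$, one can take $m=12$.
\label{INPUT}
\end{Pro}
{\sl Proof.} Let $\gamma=\min\{\frac14,\frac\delta{2\sigma}\}$. Choose an integer $N$ with $N\gamma\geq\sigma+4\delta$, and let $m=N+2$. For $\sigma=\beta$, we have $\gamma=1/32$ and $N=10$ is suitable. Set
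\[
j_0=\lfloor(1-2\gamma)j\rfloor,\qquad\tau=2^{j_0},\qquad L=T^{1-\gamma},
\]
and take $j_1$ so large that $L\leq T/8$. Then
\begin{equation}
\tau\geq\tfrac12T^{1/2},\qquad\tau\leq T^{-\gamma}L,\qquad\tau^{-\sigma'}\leq CT^{\delta-\sigma'}.
\label{SCALES}
\end{equation}

We cut the time integral in \eqref{DUHAMEL} with $\psi(s)=\chi(s/\tau)=\sum_{l\leq j_0}\chi_l(s)$. At later times, we compare the profile with a frozen and smoothed one:
\[
H_b=P_Lh_b(\tau),\qquad w_b(s,\omega)=h_b(s,\omega)-H_b(\omega).
\]
The early part of the integral equals $\int\psi(s)\partial_s\widehat h_k(s,kt)ds$. After integrating it by parts, we get, for $t\in I_j$,
\begin{equation}
R_k[V]=A_k-ik\sum_{a\neq0}(B_{k,a}+D_{k,a}),\qquad S_k[V]=A_k+A_k'-ik\sum_{a\neq0,k}(B_{k,a}+D_{k,a}),
\label{SPLIT}
\end{equation}
where
\begin{align*}
A_k(t)&=-\int_\tau^{2\tau}\psi'(s)\widehat h_k(s,kt)ds,\qquad A_k'(t)=ik\int_0^{2\tau}\psi(s)V_k(s)\widehat g(k(t-s))ds,\\
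B_{k,a}(t)&=\int_0^t(1-\psi(s))V_a(s)\widehat H_{k-a}(kt-as)ds,\\
D_{k,a}(t)&=\int_0^t(1-\psi(s))V_a(s)\widehat w_{k-a}(s,kt-as)ds .
\end{align*}

$\bullet$ {\sl Early times.} By \eqref{FREE} and Lemma \ref{PROFILE} with $\Lambda=T/4$,
\[
\|\widetilde{\chi_jA_k}\|_{L^q}\leq C\cE_q(T/32)+Ck^NT^{-\sigma-\delta}.
\]
In $A_k'$ we have $t-s\geq T/4$, so $g$ may be replaced by $g^\sharp=(1-P_{T/32})g$. The resulting function of $t\in\R$ has transform $2\pi i\,g^\sharp(\nu/k)\widetilde{\psi V_k}(\nu)$. By \eqref{BERN}, $\|\widetilde{\chi_jA'_k}\|_{L^q}\leq Ck\,\cE_q(T/32)$.

$\bullet$ {\sl Echoes.} The integrand of $B_{k,a}$ vanishes unless $|kt-as|\leq2L\leq T/4$. If $a<k$, then $kt-as\geq t\geq T/2$, so $B_{k,a}=0$ on $I_j$. If $a>k$, the support condition forces $T/(4a)\leq s<t$, so the constraint $s\leq t$ can be dropped. Thus, on $I_j$,
\[
B_{k,a}(t)=\int_\R u(s)\widehat H_{k-a}(kt-as)ds,\qquad u=\sum_{j_0<l\leq j+1,\ 2^l\geq T/(8a)}\chi_lV_a .
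\]
As a function of $t\in\R$, the right hand side has transform $2\pi k^{-1}H_{k-a}(\nu/k)\,\widetilde u(a\nu/k)$. Since $|H_{k-a}|\leq CM$, we obtain
\[
\|\widetilde{\chi_jB_{k,a}}\|_{L^q}\leq C\|\widetilde u\|_{L^q}\leq C(a/T)^\sigma\|V_a\|_{q,\sigma}.
\]

$\bullet$ {\sl Remainder.} Let $W_b(\omega)=\sup_{l>j_0}\tn{w_b(\cdot,\omega)}_{I_l}$. Summing the first bound of Lemma \ref{FLOW} gives $\tn{X-X(\tau)}_{I_l}\leq C\tau^{-8\delta}$ for $l>j_0$. Hence
\[
W_b\leq C|b|\tau^{-8\delta}g+|(1-P_L)h_b(\tau)|.
\]
Lemma \ref{PROFILE}, \eqref{TAIL} and \eqref{SCALES} then yield
\begin{equation}
\|W_b\|_{L^2}+\|W_b\|_{L^\infty}\leq C\langle b\rangle^NT^{-4\delta},\qquad\forall b\in\Z .
\label{WBOUND}
\end{equation}
Let $b=k-a$. For $j_0<l\leq j+1$, let $D^l$ be defined as $D_{k,a}$, with $\chi_l$ in place of $1-\psi$. Then $D_{k,a}=\sum_lD^l$ on $I_j$. By Fubini's theorem,
\[
\widetilde{\chi_jD^l}(k\omega_0)=\int_\R\int_{I_l}\chi_l(s)V_a(s)e^{i(k\omega_0-b\omega)s}J(s,\omega_0-\omega)w_b(s,\omega)\,ds\,d\omega,
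\]
where $J(s,y)=\int_0^\infty\chi_j(s+z)e^{ikyz}dz$. An integration by parts gives $|J|+T|\partial_sJ|\leq C\min\{T,|y|^{-1}\}$. The same bound therefore holds for $\tn{J(\cdot,y)}_{I_l}$. Let $\cM_l$ be the function associated with $\chi_lV_a$ and $I_l$ by Lemma \ref{YOUNG}(b). Then
\[
\big|\widetilde{\chi_jD^l}(k\omega_0)\big|\leq C\int_\R\min\{T,|\omega_0-\omega|^{-1}\}\,\cM_l(k\omega_0-b\omega)\,W_b(\omega)\,d\omega .
\]
We estimate the $L^q$ norm in $\omega_0$, writing $y=\omega_0-\omega$.

For $|y|\leq1$, note that $k\omega_0-b\omega=a\omega_0+by$ with $a\neq0$. Minkowski's inequality in $y$ gives the bound $C\log T\,\|\cM_l\|_{L^q}\|W_b\|_{L^\infty}$.

For $|y|>1$, the function $|y|^{-1}$ lies in $L^{q'}$, because $q<\infty$. By H\"older's inequality, this part of the integral is at most $C(\int\cM_l(k\omega_0-b\omega)^qW_b(\omega)^qd\omega)^{1/q}$. Its $L^q$ norm is at most $C\|\cM_l\|_{L^q}\|W_b\|_{L^q}$.

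Finally, $\|\cM_l\|_{L^q}\leq C2^{-l\sigma'}\|V_a\|_{q,\sigma'}$. We sum over $l$ and use \eqref{SCALES}, \eqref{WBOUND} and $\sigma\leq\sigma'+\delta$:
\[
\|\widetilde{\chi_jD_{k,a}}\|_{L^q}\leq Ck\langle b\rangle^NT^{-4\delta}\tau^{-\sigma'}\log T\,\|V_a\|_{q,\sigma'}\leq Ck^{N+1}|a|^NT^{-\sigma-\delta}\|V_a\|_{q,\sigma'}.
\]
Inserting these estimates into \eqref{SPLIT} proves the proposition. \hfill$\Box$

\section{Iteration argument, proof of Theorem \ref{MAIN}}
Let $V$ be the field of the solution of \eqref{PDE}. We approximate it by the fields $V^n$ defined by $V^0=0$ and
\[
V_k^{n+1}-G_k*V_k^{n+1}=\Gamma_kS_k[V^n],\qquad k\geq1 .
\]
The true field is Lipschitz in $\theta$, uniformly in time. Comparing characteristics, we find on any interval $[0,t_1]$ that
\[
|S_k[V^n](t)-S_k[V](t)|\leq C(t_1)k\int_0^td_n,\qquad\text{where } d_n=\sum_a|V^n_a-V_a| .
\]
Since $|G_k|\leq C$, Gronwall's lemma gives $d_{n+1}(t)\leq C(t_1)\int_0^td_n$. So $V^n\to V$ locally uniformly. By Fatou's lemma, any bound on $\|V^n_k\|_{q,\sigma}$ that is uniform in $n$ also holds for $V_k$.

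The echoes are handled by the following observation.
\begin{Lem}
Let $c_k\geq0$ be summable and $\epsilon_0>0$. Let $y^n_k\geq0$ satisfy $y^0_k=0$ and $y_k^{n+1}\leq c_k(\epsilon_0+\sum_{a>k}y^n_a)$ for all $k\geq1$ and $n<n_0$. Then $\epsilon_0+\sum_ky^n_k\leq\epsilon_0\prod_k(1+c_k)$ for all $n\leq n_0$.
\label{TRIANG}
\end{Lem}
{\sl Proof.} Let $\Pi_k=\prod_{a\geq k}(1+c_a)$. Then $1+\sum_{a\geq k}c_a\Pi_{a+1}=\Pi_k$. By induction on $n$, it follows that $\epsilon_0+\sum_{a\geq k}y^n_a\leq\epsilon_0\Pi_k$ for all $k$. \hfill$\Box$

\subsection{Stability, and proof of Corollary \ref{SCAT}}
Fix $\rho\leq\rho_0$. We show that all the $V^n$ are $\rho$-admissible if $\epsilon$ is small enough.

We begin with bounded times. Let $v_n=\sum_a|V^n_a|$. By \eqref{SMALL}, we have $|S_k[V^n](t)|\leq\epsilon+k\int_0^tv_n$ whenever $\Gamma_k\neq0$. Hence $v_{n+1}(t)\leq C\epsilon+C\int_0^t(v_n+v_{n+1})$, which implies $v_n(t)\leq C\epsilon e^{Ct}$ for all $n$. Given $T_0\geq2^{j_1}$, the Hausdorff--Young inequality shows that the blocks with $2^j\leq T_0$ contribute at most $C(T_0)k\epsilon$ to $\|S_k[V^n]\|_*$.

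Assume now that $V^n$ is admissible. To the blocks with $2^j>T_0$, apply Proposition \ref{INPUT} with $\sigma=\sigma'=\beta$ and $q\in\{2,q_0\}$. By \eqref{TAIL}, $\cE_q(T/32)\leq CT^{-2\beta}$. We obtain, for $\Gamma_k\neq0$,
\[
\|S_k[V^n]\|_*\leq Ck^{12}\Big(\epsilon_0+\sum_{a>k}a^{12}\|V^n_a\|_*\Big),\qquad\epsilon_0=T_0^{-\delta}+C(T_0)\epsilon .
\]
By Lemma \ref{VOLT},
\begin{equation}
\|V^{n+1}_k\|_*\leq C_1k^{12}|\Gamma_k|\Big(\epsilon_0+\sum_{a>k}a^{12}\|V^n_a\|_*\Big),
\label{LOW}
\end{equation}
where $C_1$ does not depend on $n,\rho,T_0$ or $\epsilon$. Let $c_k=C_1k^{24}|\Gamma_k|$ and $\Pi=\prod_k(1+c_k)$. Choose first $T_0$, then $\epsilon$, so that $C_1\Pi\epsilon_0\leq\rho$.

If $V^0,\dots,V^n$ are $\rho$-admissible, Lemma \ref{TRIANG} applies with $y^n_k=k^{12}\|V_k^n\|_*$. It bounds the bracket in \eqref{LOW} by $\Pi\epsilon_0$, so $V^{n+1}$ is $\rho$-admissible. By induction, all the iterates are $\rho$-admissible, and so is $V$.

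Lemma \ref{FLOW} now gives $|X-x|\leq C\rho$. Therefore $|R_k(t)-\widehat{f^0_k}(kt)|\leq Ck\rho$, which is at most $k\eta$ for $\rho$ small. The lemma also shows that $X$ and $\log\partial_xX$ converge uniformly as $t\to+\infty$. The function $f(t,\theta+t\omega,\omega)$ is the push-forward of $f^0$ by $X(t)$. Such push-forwards converge in $L^1$ for continuous compactly supported data. Since they are isometries of $L^1$, they converge for all integrable data. This proves Corollary \ref{SCAT}.

In particular, $h_k(t)$ converges in $L^1(\R)$, and $R_k(t)=\widehat h_k(t,kt)\to0$ by the Riemann--Lebesgue lemma. Statement (i) is proved.

\subsection{Decay in mean square}
Assume that $f^0$ has regularity of order $r$. We claim that for every $\sigma\leq r$, there exist $C$ and $m$ such that
\begin{equation}
\sup_n\|V^n_k\|_{2,\sigma}\leq Ck^m|\Gamma_k|,\qquad\forall k\geq1 .
\label{HIGH}
\end{equation}
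We already know this for $\sigma\leq\beta$. Suppose that it holds for some $\sigma'<r$, and let $\sigma=\min\{r,\sigma'+\delta\}$. The blocks $j<j_1$ of $S_k[V^n]$ are controlled by $\|S_k[V^n]\|_*\leq Ck^{12}$. Proposition \ref{INPUT} with $q=2$ and Lemma \ref{VOLT} then give, for some $m\geq12$,
\[
\|V^{n+1}_k\|_{2,\sigma}\leq Ck^m|\Gamma_k|\Big(1+\sum_{a>k}a^m\|V^n_a\|_{2,\sigma}\Big).
\]
Lemma \ref{TRIANG} with $\epsilon_0=1$ bounds the bracket uniformly in $n$ and $k$. This proves \eqref{HIGH} for $\sigma$, with no further condition on $\epsilon$.

After finitely many steps we reach $\sigma=r$. Hence $\|V_k\|_{2,r}\leq Ck^m|\Gamma_k|$. By Plancherel's theorem, this is the second estimate in (ii).

\subsection{Pointwise decay}
Let $t\in I_j$ with $T=2^j$ large. We use the first identity in \eqref{SPLIT}, with $\sigma=\sigma'=r$.

By Lemma \ref{PROFILE} with $q=1$, we have $|A_k(t)|\leq C\cE_1(T/32)+Ck^NT^{-r}\leq Ck^NT^{-r}$.

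The term $B_{k,a}$ vanishes for $a<k$. For $a\geq k$, it only involves times $s\geq T/(4a)$. The Cauchy--Schwarz inequality gives
\[
|B_{k,a}(t)|\leq C\|V_a\|_{L^2(T/(4a),\infty)}\|H_{k-a}\|_{L^2}\leq C(a/T)^r\|V_a\|_{2,r}.
\]

In $D_{k,a}$, insert the factor $Z(s)=Z_0(t-s)$, where $Z_0$ is smooth, equal to $0$ on $\R^-$ and to $1$ on $[1,\infty)$. Since $\|w_b(s)\|_{L^1}\leq C$, this changes $D_{k,a}(t)$ by at most $C\int_{t-1}^t|V_a|\leq CT^{-r}\|V_a\|_{2,r}$. For $l\leq j+1$, we have $\tn{Z}_{I_l}\leq CT^\delta$. By Lemma \ref{YOUNG}(b), \eqref{WBOUND} and \eqref{SCALES}, the modified integral is at most
\[
CT^\delta\sum_{j_0<l\leq j+1}\int_\R\cM_l(a\omega)W_{k-a}(\omega)d\omega\leq C\langle k-a\rangle^NT^{-3\delta}\tau^{-r}\|V_a\|_{2,r}\leq C\langle k-a\rangle^NT^{-r}\|V_a\|_{2,r}.
\]
The norms $\|V_a\|_{2,r}$ decay faster than any power of $|a|$. Summing over $a$ gives $R_k(t)=O(t^{-r})$, and Theorem \ref{MAIN} is proved. \hfill$\Box$

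\section{Self-similar instability, proof of Theorem \ref{UNST}}
We construct an approximate solution for negative times that emerges from $g$ at $t=-\infty$. Let $v(\phi)=-2\sin\phi-2\sin2\phi$, so that $v_a=i\sgn a$ for $|a|\in\{1,2\}$. Given $0<4c<\mu$, set
\begin{equation}
V^\ap(t,\theta)=\frac c{|t|}v(\theta-\mu\log|t|),\qquad f^\ap(t,\theta,\omega)=g(\omega)F(\theta-\mu\log|t|,|t|\omega),\qquad t<0.
\label{ANSATZ}
\end{equation}
The density $f^\ap$ is exactly transported by $\omega+V^\ap$ provided that
\begin{equation}
y\,\partial_yF=\partial_\phi\big((y+\mu+cv)F\big),\qquad y\neq0 .
\label{SELFSIM}
\end{equation}
We will choose $\Gamma$ and $g$ so that $V^\ap$ is self-consistent to all orders in $1/|t|$.

\subsection{The profile}
\begin{Lem}
Equation \eqref{SELFSIM} has a unique smooth solution on $\T^1\times(\R\setminus\{0\})$ that tends uniformly to $1$ as $|y|\to\infty$. It is positive, has mean $1$ in $\phi$, and satisfies
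\begin{equation}
|F-1|+|\partial_\phi F|\leq\frac C{1+|y|},\qquad|\partial_yF|\leq\frac C{|y|}.
\label{FBOUND}
\end{equation}
It has a complete asymptotic expansion $F\sim\sum_{n\geq0}U_n(\phi)y^{-n}$, with the same coefficients at $+\infty$ and $-\infty$.
\label{FEXIST}
\end{Lem}
{\sl Proof.} We regard \eqref{SELFSIM} as a continuity equation with time variable $y$. It preserves the mean, the sign and the $L^1(\T^1)$ norm. The last property gives uniqueness.

Let $U_0=1$, and define $U_{n+1}$ as the function of mean zero with $U_{n+1}'=-nU_n-((\mu+cv)U_n)'$. The sum $\sum_{n\leq N}U_ny^{-n}$ solves \eqref{SELFSIM} up to the error $U_{N+1}'y^{-N}$. By the usual energy estimate, the propagator from $y'$ to $y$, for $y'/y\geq1$, has norm at most $(y'/y)^{C_m}$ in $H^m(\T^1)$. For $N>C_m$, Duhamel's formula from infinity therefore produces a correction that is $O(|y|^{-N})$ in $H^m$. This gives the existence, the expansion, and \eqref{FBOUND} for $|y|\geq1$.

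For $|y|\leq1$, note that $\mu+cv>0$. Let $\vartheta=\bar\mu\int_0^\phi(\mu+cv)^{-1}$, with $\bar\mu$ chosen so that $\phi\mapsto\vartheta$ is a diffeomorphism of the circle. The characteristics obey $d\vartheta/dy=-\bar\mu/y-\bar\mu/(\mu+cv)$. In the variable $\vartheta+\bar\mu\log|y|$, the vector field and all its space derivatives are thus bounded. So $F$ is bounded in every $C^m(\T^1)$ as $y\to0$. The bound on $\partial_yF$ then follows from \eqref{SELFSIM}. \hfill$\Box$

\medskip
The expansion shows that the limits $\varrho_k=\lim_{Y\to\infty}\int_{-Y}^YF_k(y)dy$ exist for $k\in\{1,2\}$. The linear response to the field would give $\varrho_k=\pi c$. The next lemma says that the nonlinear response is larger for both harmonics.

\begin{Lem}
One can choose $0<4c<\mu$ so that $\re\varrho_1>\pi c$ and $\re\varrho_2>\pi c$.
\label{GAIN}
\end{Lem}
{\sl Proof.} We expand $F$ in powers of $c$. Let $F^{(0)}=1$. For $n\geq1$, define trigonometric polynomials in $\phi$ by
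\begin{equation}
F^{(n)}_l(y)=l\sum_{|a|\in\{1,2\}}\sgn(a)\int_1^\infty e^{-ily(z-1)}z^{-1-il\mu}F^{(n-1)}_{l-a}(zy)\,dz .
\label{RECUR}
\end{equation}
They satisfy $y\partial_yF^{(n)}=(y+\mu)\partial_\phi F^{(n)}+\partial_\phi(vF^{(n-1)})$, and $F^{(n)}_0=0$.

We have $F_l^{(n)}=\widehat{\varphi^{(n)}_l}$ for the following functions. First,
\[
\varphi^{(1)}_l(\xi)=1_{\{\xi/l>0\}}(1+\xi/l)^{-1-il\mu}\quad\text{if }|l|\in\{1,2\},\qquad\varphi^{(1)}_l=0\quad\text{otherwise}.
\]
For $n\geq2$, the integral in \eqref{RECUR} converges in $L^2(\R)$, and taking transforms gives
\begin{equation}
\varphi^{(n)}_l(\xi)=l\sum_{|a|\in\{1,2\}}\sgn(a)\int_1^\infty\varphi^{(n-1)}_{l-a}\Big(\frac{\xi-l(z-1)}z\Big)z^{-2-il\mu}dz .
\label{PHI}
\end{equation}
These functions are bounded, square integrable, and continuous for $n\geq2$.

Integration by parts gives $F^{(1)}_l=-v_l/y+O(y^{-2})$ at infinity. Inserting this in \eqref{RECUR} and integrating by parts once more, we get $F^{(2)}=O(y^{-2})$, and then $F^{(3)}=O(y^{-2})$. So $F^{(2)}$ and $F^{(3)}$ are integrable, and $\int F_l^{(n)}dy=2\pi\varphi_l^{(n)}(0)$ for $n\in\{2,3\}$. By Dirichlet's theorem, $\int_{-Y}^YF^{(1)}_kdy\to\pi$.

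The remainder $F-\sum_{n\leq3}c^nF^{(n)}$ vanishes at infinity and solves \eqref{SELFSIM} with the source $c^4\partial_\phi(vF^{(3)})$. Its $L^1(\T^1)$ norm at $y>0$ is at most $c^4\int_y^\infty\|\partial_\phi(vF^{(3)}(y'))\|_{L^1}dy'/y'$, and similarly for $y<0$. By Fubini's theorem, the remainder is $O(c^4)$ in $L^1(\T^1\times\R)$. For fixed $\mu$, we conclude that
\[
\varrho_k=\pi c+2\pi\varphi^{(2)}_k(0)c^2+2\pi\varphi^{(3)}_k(0)c^3+O(c^4).
\]

Let $l\geq1$ and $\xi\leq0$. The argument in \eqref{PHI} is then negative, so only the terms with $l-a<0$ contribute to $\varphi^{(2)}_l(\xi)$. Hence $\varphi_l^{(2)}(\xi)=0$ for $l\geq2$, and in particular $\varphi_2^{(2)}(0)=0$. For $l=1$, only $a=2$ contributes. If we set $\mu=0$ in the formulas, this term is positive for all $\xi\leq0$, and
\[
\varphi^{(2)}_1(0)=\int_0^1\frac{d\xi}{1+\xi}=\log2>0,\qquad\varphi_2^{(3)}(0)=\int_0^2\varphi_1^{(2)}(-\xi)d\xi>0 .
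\]
Both numbers depend continuously on $\mu$, so their real parts remain positive for small $\mu>0$. Fix such a $\mu$, and take $c$ small enough. \hfill$\Box$

\subsection{Choice of the coupling and of the frequency density}
Fix $c$ and $\mu$ as in Lemma \ref{GAIN}. Define $\Gamma$ by
\[
\Gamma_k=\overline{\Gamma_{-k}}=\frac{i\pi c}{\varrho_k}\quad\text{for }k\in\{1,2\},\qquad\Gamma_k=0\quad\text{for }|k|>2 .
\]
Then $|\Gamma_k|<1$. Choose $\lambda>0$ with $|\Gamma_1|,|\Gamma_2|<1-\lambda$. For $\re\zeta\geq0$, set
\[
\cL(\zeta)=\frac1{1+\zeta E(\zeta/\lambda)},\qquad E(\zeta)=\exp\Big(-\frac1{\sqrt\zeta\sqrt{1+\zeta}}\Big).
\]
The function $E$ is smooth on the closed half plane, vanishes to infinite order at $0$, and is holomorphic near infinity. The exponent has nonpositive real part, so $|E(\zeta)-1|\leq1/|\zeta|$. It follows that $|1/\cL(\zeta)-1-\zeta|\leq\lambda$. Thus $\re\cL>0$, $|\cL|\leq(1-\lambda)^{-1}$, and $\zeta\cL(\zeta)\to1$ at infinity.

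By the Herglotz representation theorem, $\cL(\zeta)=\int g(\omega)(\zeta+i\omega)^{-1}d\omega$, where
\[
g(\omega)=\frac1\pi\re\cL(-i\omega)
\]
is a smooth positive probability density. It is a small modification of the Cauchy density, and $g+|g'|\leq C\langle\omega\rangle^{-2}$. Moreover,
\begin{equation}
|\Gamma_k|\sup_{\re\zeta\geq0}|\cL(\zeta)|<1,
\label{MARGIN}
\end{equation}
so \eqref{STAB} holds. The purpose of this choice is that $\cL-1$ and $g-1/\pi$ both vanish to infinite order at the origin.

\begin{Lem}
Let $R^\ap_k$ be the order parameters of $f^\ap$. For $k\in\{1,2\}$ and every $N$, the error $e_k=\Gamma_kR^\ap_k-V^\ap_k$ satisfies $|e_k(t)|\leq C_N|t|^{-N}$ for $t\leq-1$.
\label{CONSIST}
\end{Lem}
{\sl Proof.} Let $T=|t|$. By \eqref{ANSATZ}, we have $V_k^\ap=icT^{-1-ik\mu}$ and $R_k^\ap=T^{-ik\mu}\int g(\omega)F_k(T\omega)d\omega$. It suffices to show that
\begin{equation}
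\int_\R g(\omega)Q(T\omega)d\omega=\frac1{\pi T}\lim_{Y\to\infty}\int_{-Y}^YQ(y)dy+O(T^{-N})
\label{FLAT}
\end{equation}
for $Q=F_k$. By Lemma \ref{FEXIST}, $F_k$ is a linear combination of the functions $(y-i)^{-n}$, $1\leq n\leq N$, plus a function that is $O(\langle y\rangle^{-N-1})$. For the latter, \eqref{FLAT} follows from $|g(\omega)-1/\pi|\leq C|\omega|^{N-1}$.

For $Q=(y-i)^{-1}$, the left hand side of \eqref{FLAT} is $iT^{-1}\cL(1/T)$, and the limit on the right is $i\pi$. For $Q=(y-i)^{-n}$ with $n\geq2$, the left hand side is a multiple of $T^{-n}\cL^{(n-1)}(1/T)$, and the limit is $0$. In both cases \eqref{FLAT} holds, because $\cL-1$ is flat at $0$. \hfill$\Box$

\subsection{Comparison with true solutions}
\begin{Pro}
There exists $t_*\geq1$ such that, for every $t_0\leq-2t_*$, the solution of \eqref{PDE} with $f(t_0)=f^\ap(t_0)$ satisfies
\[
\sup_{-2t_*\leq t\leq-t_*}|R_1(t)|\geq\frac c{3t_*}.
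\]
\label{SHADOW}
\end{Pro}
{\sl Proof.} Let $u=V-V^\ap$. It takes values in a fixed finite dimensional space of trigonometric polynomials, on which we use any norm $|\cdot|$. Write $f-f^\ap=d+d'$, where both terms vanish at $t_0$ and
\[
\partial_td+\omega\partial_\theta d=-g\,\partial_\theta u,\qquad\partial_td'+\partial_\theta\big((\omega+V)d'\big)=-\partial_\theta\big(Vd+u(f^\ap-g)\big).
\]
For $t_0\leq t\leq-1$, define the continuous function
\[
Z(t)=\|u\|_{L^2(t_0,t)}+\sup_{t_0\leq s\leq t}\|d'(s)\|_{L^2(\T^1\times\R)}.
\]
The only harmonics of $d$ are $d_k=-ikg\int_{t_0}^te^{-ik\omega(t-s)}u_k(s)ds$, with $|k|\leq2$. By Plancherel's theorem, $\|d(t)\|_{L^2_\omega H^1_\theta}\leq CZ(t)$. By \eqref{FBOUND}, $\|f^\ap(t)-g\|_{L^2_\omega H^1_\theta}\leq C|t|^{-1/2}$. Let
\[
\Xi(t)=\int_{t_0}^t\Big(\big(|s|^{-1}+|u(s)|\big)Z(s)+|u(s)||s|^{-1/2}\Big)ds .
\]
The $L^2$ energy estimate for $d'$ gives $\|d'(t)\|_{L^2}\leq C\Xi(t)$.

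For $k\in\{1,2\}$, we have $\partial_td'_k+ik\omega d_k'=n_k$, where $n_k=-ik\big(V(d+d')+u(f^\ap-g)\big)_k$. In particular, $\int_{t_0}^t\|n_k\|_{L^2(\R)}ds\leq C\Xi(t)$. Since $u_k=e_k+\Gamma_k\int(d_k+d'_k)d\omega$,
\[
u_k(t)=e_k(t)+\int_{t_0}^tG_k(t-s)u_k(s)ds+\Gamma_k\int_{t_0}^t\widehat n_k(s,k(t-s))ds .
\]
By \eqref{MARGIN}, the convolution with $G_k$ is a strict contraction of $L^2(t_0,t)$. By Minkowski's inequality and Plancherel's theorem, the last term has norm at most $C\Xi(t)$ in $L^2(t_0,t)$. With Lemma \ref{CONSIST}, we obtain for every $N\geq1$
\begin{equation}
Z(t)\leq C_N|t|^{-N}+C\,\Xi(t),
\label{ZINEQ}
\end{equation}
where $C$ depends neither on $N$ nor on $t_0$, and $C_N$ does not depend on $t_0$.

Suppose that $Z(s)\leq|s|^{-1/2}$ on $[t_0,t]$, and let $B=\sup_{t_0\leq s\leq t}|s|^NZ(s)$. For $s\leq t$, we have $\int_{t_0}^sZ(s')|s'|^{-1}ds'\leq N^{-1}B|s|^{-N}$. Next, apply the Cauchy--Schwarz inequality on each interval $[se^{(l+1)/N},se^{l/N}]\cap[t_0,s]$, $l\geq0$. This gives
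\[
\int_{t_0}^s|u(s')||s'|^{-1/2}ds'\leq\sum_{l\geq0}N^{-1/2}Be^{-l}|s|^{-N}\leq2N^{-1/2}B|s|^{-N}.
\]
Hence $\Xi(s)\leq5N^{-1/2}B|s|^{-N}$. Fix $N$ so large that $5CN^{-1/2}\leq\frac12$. Then \eqref{ZINEQ} gives $B\leq2C_N$.

Choose $t_*$ so that $2C_Ns^{-N}\leq\frac12s^{-1/2}$ for all $s\geq t_*$. By continuity, the assumption on $Z$ holds up to time $-t_*$, and $\|u\|_{L^2(t_0,-t_*)}\leq2C_Nt_*^{-N}$. On the other hand, $\|V^\ap_1\|_{L^2(-2t_*,-t_*)}=c(2t_*)^{-1/2}$. If $t_*$ is chosen large enough, independently of $t_0$, then $\|V_1\|_{L^2(-2t_*,-t_*)}\geq\frac c2(2t_*)^{-1/2}$. Since $|R_1|\geq|V_1|$, the proposition follows. \hfill$\Box$

\subsection{End of the proof}
For each integer $n\geq2t_*$, we smooth $f^\ap(-n)$ near $\omega=0$ by setting
\[
f^{0,n}=g+\big(1-\chi(\omega/\kappa_n)\big)\big(f^\ap(-n)-g\big).
\]
This is a smooth positive density with marginal $g$, and it tends to $f^\ap(-n)$ in $L^1$ as $\kappa_n\to0$. The equation is autonomous, and its solutions depend continuously on the data over the time interval $[0,n]$. By Proposition \ref{SHADOW}, we can therefore choose $\kappa_n$ so that the solution issued from $f^{0,n}$ satisfies
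\[
\sup_{t\geq0}|R_1(t)|\geq\eta_0:=\frac c{4t_*}.
\]

It remains to estimate $u^n=f^{0,n}-g$. By \eqref{FBOUND}, uniformly in $n$ and $\kappa_n$,
\[
|u^n|+|\partial_\theta u^n|\leq\frac C{\langle\omega\rangle^2(1+n|\omega|)},\qquad|\partial_\omega u^n|\leq\frac C{\langle\omega\rangle|\omega|}.
\]
The first bound shows that $u^n\to0$ in $L^p$ for every $p<\infty$. Now consider a translation by $z=(z_\theta,z_\omega)$ with $|z|\leq1$. Treating the regions $|\omega|\leq2|z|$ and $|\omega|>2|z|$ separately, we get
\[
\|u^n(\cdot+z)-u^n\|_{L^p}\leq C|z|^{1/p}\log(2/|z|).
\]
So $u^n$ is bounded in $W^{r',p}$ for every $r'<1/p$. By interpolation, $u^n\to0$ in $W^{r,p}$ for every $r<1/p$. Theorem \ref{UNST} is proved. \hfill$\Box$

\end{document}
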